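# A short proof of self-similar asymptotics for the Maxwell–Boltzmann equation with linear deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobylev, Nota and Velázquez proved that solutions of the cutoff Maxwell–Boltzmann equation with a small linear deformation become self-similar, and that the profile has moments of any given order if the deformation is small enough. We give a short, self-contained proof. The profile is the limit of an increasing sequence of characteristic functions, its moments obey one scalar inequality, and convergence follows from one algebraic identity and a comparison principle. The proof also gives more: finite energy of the initial datum suffices, and the smallness condition is explicit and involves only the symmetric part of the deformation.

## 1. Introduction

Fix $d\ge2$ and a measurable kernel $g\ge0$ on $[-1,1]$ with $\int_{S^{d-1}}g(e\cdot n)\,dn=1$ for unit vectors $e$. For a probability measure $f$ on $\mathbb R^d$, let $Q^+(f)$ be the law of $\frac12(v+w+|u|n)$. Here $v,w$ are independent with law $f$, $u=v-w$, $\hat u=u/|u|$, and $n\in S^{d-1}$ has conditional density $g(\hat u\cdot n)$. Given a real $d\times d$ matrix $A$, we study

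$$\partial_tf-\operatorname{div}_v(Av\,f)=Q(f,f)=Q^+(f)-f. \tag{1}$$

A *solution* is a weakly continuous family $(f_t)_{t\ge0}$ of probability measures satisfying (1) in the sense of distributions. Write $\hat f(k)=\int e^{-ik\cdot v}f(dv)$, and put

$$\alpha=\max_{|k|=1}|k\cdot Ak|\le\|A\|,\qquad q=\int g(e\cdot n)\big(1-(e\cdot n)^2\big)\,dn,$$

$$\gamma_M=\int g(e\cdot n)\Big[1-\Big(\frac{1+e\cdot n}2\Big)^{M/2}-\Big(\frac{1-e\cdot n}2\Big)^{M/2}\Big]dn .$$

Then $0<q\le1$, $\gamma_2=0$, $\gamma_4=q/2$, and $0<\gamma_M<1$ for $M>2$.

**Theorem.** *Let $\alpha<q/16$. There are $\beta\in[-\alpha,\alpha]$ and a centred probability measure $F$ with positive definite covariance, depending only on $A$ and $g$, with the following properties.*

**(a)** *The image of $F$ under $v\mapsto e^{\beta t}v$ solves (1).*

**(b)** *$\int|v|^M\,dF<\infty$ for every integer $M\ge3$ with $2M\alpha<\gamma_M$. In particular this holds for $M=4$.*

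**(c)** *Let $(f_t)$ be a solution with $\int|v|^2df_0<\infty$, and let $U=\int v\,df_0$. Let $\varphi_t$ be the characteristic function of the image of $f_t$ under $v\mapsto e^{-\beta t}(v-e^{-tA}U)$. There is $\lambda\ge0$ such that*

$$\Delta(t):=\sup_{k\ne0}\frac{|\varphi_t(k)-\hat F(\lambda k)|}{|k|^2}\longrightarrow0\qquad(t\to\infty).$$

*Unless $f_0$ is a Dirac mass, $\lambda>0$, and hence, in density notation,*

$$e^{d\beta t}f_t\big(e^{\beta t}v+e^{-tA}U\big)\longrightarrow\lambda^{-d}F(v/\lambda)\quad\text{weakly}.$$

**(d)** *If moreover $\int|v|^pdf_0<\infty$ for some $p>2$, then $\Delta(t)$ decays exponentially.*

### Previous results

James, Nota and Velázquez [2] constructed self-similar solutions for small $A$. Bobylev, Nota and Velázquez [1, Theorem 2.1] proved the weak convergence in (c) for data with a moment of order $p>2$ and $\|A\|\le\varepsilon_0$, where $\varepsilon_0$ is not explicit and depends on $p$. Their theorem also states that the profile has a moment of order $p$ for $2<p\le4$, and of order $M$ if $\|A\|\le\varepsilon_M$.

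Bobylev [3] announced the explicit condition $\|A\|<q/24$, for data with $\hat f_0=1-\text{(quadratic form)}+O(|k|^4)$. That note omits the proofs. Kepka [4] extended the theorem of [1] to non-cutoff kernels, and Carrillo, Chan, Duan and Li [5] extended the convergence result to nearly elastic collisions. Both works adapt the methods of [1, 2] and assume $p>2$. Duan and Liu [6] treated small shear in a smooth perturbative setting. The simplest earlier proof of the full theorem that I know is the Fourier proof of [1].

The theorem above contains [1, Theorem 2.1]: take $\varepsilon_0=q/17$ and, for $M\ge3$, $\varepsilon_M=\min\{q/18,\gamma_M/(3M)\}$. Three points about the statement in [1] should be noted.

- The kernel is fixed, and the thresholds depend on it, as is made explicit in [1, Theorem 7.1].
- The shift is printed in [1] as $e^{-tA^\top}U$, because the Fourier equation there is written with $A$ in place of $A^\top$. For (1) the correct shift is $e^{-tA}U$, as in [4]. Transposition does not change $\alpha$, so both conventions are covered.
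- For a Dirac datum the limit is $\delta_0$, that is, $\lambda=0$, as is noted in [1, §10].

### What is new

The main contribution is the proof. It replaces the steps of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Second moments | Spectral perturbation theory (§7) | Intermediate value theorem and positivity |
| Profile | Approximate Gaussian solution, auxiliary matrix equation, contraction in a Fourier metric (§7) | Jensen's inequality gives an increasing sequence |
| Higher moments | Solve a hierarchy of polynomial equations, realise its solution by a truncated Hermite expansion, run a second fixed-point argument (§9) | The scalar inequality (12) |
| Convergence | Propagate Taylor expansions, compare with a time-dependent Gaussian, restart at an intermediate time (§§6, 8) | The identity (14) |

The statement is also stronger. Part (c) needs only finite energy, the threshold does not depend on $p$, and the antisymmetric part of $A$ is unrestricted.

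The tools are classical. The Fourier representation is due to Bobylev [7]. Comparison with the linearised equation comes from [8] and [1], and the map $S$ of Section 4 is the one used in [1]. Monotone iteration and moment recursions are standard for smoothing transforms [9, 10]; see [8, 11] for related work on scalar kinetic models. Subtracting low-order Taylor terms was used for $A=0$ by Carlen, Gabetta and Toscani [12], and the distance in (c) is from [13]. Lemma 1 uses Doeblin's minorisation argument.

Beyond basic calculus and measure theory, we use only the uniqueness theorem for characteristic functions and Lévy's continuity theorem. The latter says that if characteristic functions converge pointwise to a function continuous at $0$, then the limit is a characteristic function and the measures converge weakly.

## 2. The equation in Fourier variables

Let $\beta\in[-\alpha,\alpha]$, to be fixed in Lemma 1, and put $A_\beta=A+\beta I$. Set $k_\pm=\frac12(k\pm|k|n)$, and let $\langle\cdot\rangle$ be the average over $n$ with weight $g(\hat k\cdot n)$. At $k=0$ any unit vector may serve as $\hat k$. For a function $h$ of $k$, write $h^\pm=h(k_\pm)$ and

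$$\Gamma h=\langle h^+h^-\rangle,\qquad Lh=\langle h^++h^-\rangle,\qquad T_th(k)=e^{-t}h\big(e^{-tA_\beta^\top}k\big).$$

The operators $L$ and $T_t$ are linear and preserve order.

The reflection exchanging $\hat u$ and $\hat k$ gives

$$\int g(\hat u\cdot n)e^{-i|u|k\cdot n/2}dn=\int g(\hat k\cdot n)e^{-i|k|u\cdot n/2}dn.$$

Multiplying by $e^{-ik\cdot(v+w)/2}$ and averaging over $v,w$ gives Bobylev's identity $\widehat{Q^+(f)}=\Gamma\hat f$.

Testing (1) on $0\le s\le t$ with $e^{s-t}\chi(e^{-(t-s)A}v)$, where $\chi\in C_c^\infty$, gives its equivalent Duhamel form

$$f_t=e^{-t}(e^{-tA})_\#f_0+\int_0^te^{s-t}(e^{-(t-s)A})_\#Q^+(f_s)\,ds.$$

Here $\#$ denotes the image measure. Since $Q^+$ commutes with translations and dilations, the change of variables in (c) turns this into

$$\varphi_t=T_t\varphi_0+\int_0^tT_{t-s}\Gamma\varphi_s\,ds. \tag{2}$$

We need the action of $L$ and $T_t$ on two kinds of functions.

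**Powers.** Differentiating the squared norm shows that, for $t\ge0$,

$$e^{-(\beta+\alpha)t}|k|\le|e^{-tA_\beta^\top}k|\le e^{-(\beta-\alpha)t}|k|, \tag{3}$$

and likewise without the transpose. Also $|k_\pm|^2=\frac12(1\pm\hat k\cdot n)|k|^2\le|k|^2$. Hence

$$L|k|^M=(1-\gamma_M)|k|^M,\qquad T_t|k|^M\le e^{-(1-2M\alpha)t}|k|^M. \tag{4}$$

**Quadratic forms.** We identify a real symmetric matrix $B$ with the form $B(k)=k\cdot Bk$, and order matrices accordingly. We have $B^++B^-=\frac12B(k)+\frac12|k|^2B(n)$. By symmetry about the axis $\hat k$,

$$\langle nn^\top\rangle=(1-q)\hat k\hat k^\top+\frac q{d-1}\big(I-\hat k\hat k^\top\big).$$

Therefore

$$LB=(1-c)B+\frac cd(\operatorname{tr}B)I,\qquad c:=\frac{qd}{2(d-1)}>8\alpha.$$

So for quadratic forms the linear equation

$$B_t=T_tB_0+\int_0^tT_{t-s}LB_s\,ds \tag{5}$$

is equivalent to the matrix differential equation

$$\dot B=-A_\beta B-BA_\beta^\top-cB+\frac cd(\operatorname{tr}B)I. \tag{6}$$

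Below, $C$ denotes constants independent of $t$ and $k$.

## 3. Two linear lemmas

**Lemma 1.** *There are $\beta\in[-\alpha,\alpha]$ and $\nu>0$ such that (6) has a positive definite equilibrium $N$ with $\operatorname{tr}N=d$, and every solution with $B_0\ge0$ satisfies*

$$\|B_t-\lambda^2N\|\le Ce^{-\nu t}$$

*for some $\lambda\ge0$. If $B_0\ne0$, then $\lambda>0$.*

*Proof.* Put $R_t=e^{-ct/2}e^{-tA_\beta}$ and $N=c\int_0^\infty R_tR_t^\top dt$. By (3) and $c>4\alpha$, the integral converges, is positive definite, and is continuous in $\beta\in[-\alpha,\alpha]$. Also by (3), $N\ge I$ when $\beta=-\alpha$, and $N\le I$ when $\beta=\alpha$. Choose $\beta$ so that $\operatorname{tr}N=d$. Integrating $\frac d{dt}(R_tR_t^\top)$ over $(0,\infty)$ gives $A_\beta N+NA_\beta^\top+cN=cI$, so $N$ is an equilibrium.

Equation (6) can be written as

$$B_t=R_tB_0R_t^\top+\frac cd\int_0^t(\operatorname{tr}B_s)R_{t-s}R_{t-s}^\top\,ds.$$

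If $B_0\ge0$, Picard iteration gives $B_t\ge R_tB_0R_t^\top\ge0$. Thus the flow preserves order. Inserting this bound in the integral and using (3) gives $B_1\ge\frac cde^{-c-4\alpha}(\operatorname{tr}B_0)I$. Hence, for a fixed $\eta\in(0,1/d)$,

$$B_0\ge0\quad\Longrightarrow\quad B_1\ge\eta(\operatorname{tr}B_0)N. \tag{7}$$

Suppose $aN\le B_j\le bN$ at an integer time $j$. These bounds persist at all later times. Applying (7) to the data $B_j-aN$ and $bN-B_j$ gives $a'N\le B_{j+1}\le b'N$, where

$$a'=a+\eta\operatorname{tr}(B_j-aN),\qquad b'=b-\eta\operatorname{tr}(bN-B_j).$$

Note that $b'-a'=(1-\eta d)(b-a)$. Start at $j=0$ with $a=0$ and $b$ large. The nested intervals $[a,b]$ then shrink geometrically to a point $\lambda^2\ge\eta\operatorname{tr}B_0$. ∎

Fix these $\beta$, $N$ and $\nu$. Put $\sigma=\gamma_4-8\alpha=q/2-8\alpha>0$, and fix $\rho$ with $0<\rho<\min\{\nu,\sigma\}$.

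**Lemma 2.** *Let $\delta,K\ge0$, and let $y_t(k)$ be continuous with $0\le y_t\le C(1+|k|^2)$. Suppose that $y_0\le\delta N+K|k|^4$ and, for all $t\ge0$,*

$$y_t\le T_ty_0+\int_0^tT_{t-s}\big(Ly_s+(\sigma-\rho)Ke^{-\rho s}|k|^4\big)\,ds. \tag{8}$$

*Then $y_t\le\delta N+Ke^{-\rho t}|k|^4$ for all $t\ge0$.*

*Proof.* The function $Y_t=\delta N+Ke^{-\rho t}|k|^4$ satisfies (8) with the inequality reversed. Indeed, $N$ solves (5). For the quartic term, put $\mu=1-8\alpha>\rho$. By (4),

$$L|k|^4+(\sigma-\rho)|k|^4=(\mu-\rho)|k|^4,\qquad T_t|k|^4\le e^{-\mu t}|k|^4,$$

and $e^{-\mu t}+(\mu-\rho)\int_0^te^{-\mu(t-s)}e^{-\rho s}ds=e^{-\rho t}$.

Since $y_0\le Y_0$, the difference $w=y-Y$ satisfies $w_t\le\int_0^tT_{t-s}Lw_s\,ds$. For $h=1+|k|^2$ we have $Lh\le2h$ and $T_th\le h$. Starting from $w_t\le Ch$ and iterating, we get $w_t\le Ch\,(2t)^j/j!$ for every $j$. Hence $w_t\le0$. ∎

## 4. The profile and its moments

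Given $k$, define random vectors $\xi_\pm$ as follows. Take an exponential time $\tau$ of mean one and set $\xi=e^{-\tau A_\beta^\top}k$. Then draw $n$ with density $g(\hat\xi\cdot n)$ and set $\xi_\pm=\frac12(\xi\pm|\xi|n)$. Let

$$Sh(k):=\int_0^\infty T_t\Gamma h(k)\,dt=\mathbb E\big[h(\xi_+)h(\xi_-)\big].$$

The map $S$ preserves order on nonnegative functions. It also preserves characteristic functions, since $S\hat f$ is the characteristic function of $e^{-\tau A_\beta}V$, with $V\sim Q^+(f)$ independent of $\tau$.

Since $N$ solves (5) and $T_tN\to0$ as $t\to\infty$,

$$\mathbb E\big[N(\xi_+)+N(\xi_-)\big]=\int_0^\infty T_tLN(k)\,dt=N(k). \tag{9}$$

If $2M\alpha<\gamma_M$, then (4) gives

$$\mathbb E\big[|\xi_+|^M+|\xi_-|^M\big]\le\theta|k|^M,\qquad\theta:=\frac{1-\gamma_M}{1-2M\alpha}<1. \tag{10}$$

**Proof of (a).** Let $\Psi_0(k)=e^{-N(k)/2}$ and $\Psi_{j+1}=S\Psi_j$. Each $\Psi_j$ is the characteristic function of a probability measure $F_j$. Jensen's inequality and (9) give $\Psi_1\ge\Psi_0$. By monotonicity of $S$,

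$$e^{-N/2}=\Psi_0\le\Psi_1\le\Psi_2\le\dots\le1.$$

The pointwise limit $\Psi$ lies between $\Psi_0$ and $1$, so it is continuous at $0$. By Lévy's theorem, $\Psi=\hat F$ for a probability measure $F$, and $F_j\to F$ weakly. All these measures are even, because their characteristic functions are real.

Dominated convergence gives $\Psi=S\Psi$. Splitting the integral defining $S$ at time $t$, we obtain $\Psi=T_t\Psi+\int_0^tT_s\Gamma\Psi\,ds$. So $\Psi$ is a stationary solution of (2), which is (a). ∎

**Proof of (b).** Replacing $k$ by $rk$, with $r>0$, multiplies $\xi_\pm$ by $r$. Since the $\Psi_j$ are even, it follows that $\Psi_{j+1}(rk)=\mathbb E[\Psi_j(r\xi_+)\Psi_j(r\xi_-)]$ for all real $r$. In other words,

$$k\cdot V_{j+1}\ \overset{\text{law}}{=}\ \xi_+\cdot V_j+\xi_-\cdot V_j', \tag{11}$$

where $V_j,V_j'\sim F_j$ are independent of each other and of $(\xi_+,\xi_-)$. By (9), (11) and induction, every $F_j$ has covariance $N$.

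Let $m_j=\sup_{|e|=1}\mathbb E|e\cdot V_j|^M$. For a unit vector $e$, Hölder's inequality and $N(e)\le\operatorname{tr}N=d$ give

$$\mathbb E|e\cdot V_j|\le\sqrt d,\qquad \mathbb E|e\cdot V_j|^{M-1}\le m_j^{1-1/M}.$$

For $x,y\ge0$ we have the elementary inequalities

$$(x+y)^M\le x^M+y^M+2^M(x^{M-1}y+xy^{M-1}),\qquad x^{M-1}y+xy^{M-1}\le x^M+y^M.$$

Apply the first to the absolute values of the two terms in (11), and average over $V_j,V_j'$. Then apply the second to $|\xi_+|,|\xi_-|$, and use (10). The result is

$$m_{j+1}\le\theta\big(m_j+2^M\sqrt d\;m_j^{1-1/M}\big). \tag{12}$$

The Gaussian moment $m_0$ is finite. Since $\theta<1$, we can choose $m\ge m_0$ so large that $\theta(m+2^M\sqrt d\,m^{1-1/M})\le m$. By induction, $m_j\le m$ for all $j$. Lower semicontinuity under weak convergence gives $\int|e\cdot v|^MdF\le m$ for every unit vector $e$, which proves (b).

The case $M=4$ always applies, because $8\alpha<q/2=\gamma_4$. The uniform bound on fourth moments lets second moments pass to the limit, so $F$ has covariance $N$. ∎

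## 5. Convergence

**Proof of (c).** Let $B_0$ be the covariance of $f_0$. Let $B_t$ solve (5), and take $\lambda$ from Lemma 1. Then $\lambda>0$ unless $B_0=0$, that is, unless $f_0$ is a Dirac mass. The function $\psi(k)=\Psi(\lambda k)$ is a stationary solution of (2), because $T_t$ and $\Gamma$ commute with dilations.

We first check that

$$|1-\varphi_t(k)|+|1-\psi(k)|\le C|k|^2. \tag{13}$$

For $\psi$ this follows from $e^{-N/2}\le\Psi\le1$. For $\varphi_t$, note that the constant $1$ solves (2) and that $|1-\Gamma\varphi_t|\le L|1-\varphi_t|$. Also $|1-\varphi_0|\le\frac12B_0\le CN$, since $\varphi_0$ is the characteristic function of a centred measure. So Lemma 2 applies to $y=|1-\varphi|$ with $K=0$, and gives (13).

Now correct the difference $\varphi_t-\psi$ by a quadratic form:

$$D_t=\tfrac12(B_t-\lambda^2N),\qquad z_t=\varphi_t-\psi+D_t.$$

By Lemma 1, $|D_t(k)|\le Ce^{-\rho t}|k|^2$. By (2) and (5),

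$$z_t=T_tz_0+\int_0^tT_{t-s}\big(\Gamma\varphi_s-\Gamma\psi+LD_s\big)\,ds.$$

The key step is the following identity, which is checked by expanding its right side:

$$\varphi^+\varphi^--\psi^+\psi^-+D^++D^-=z^+\varphi^-+\psi^+z^-+D^+(1-\varphi^-)+(1-\psi^+)D^-. \tag{14}$$

Average it over $n$, and use $|\varphi_s|,|\psi|\le1$, $|k_\pm|\le|k|$ and (13). This gives a constant $C_1$ such that

$$|\Gamma\varphi_s-\Gamma\psi+LD_s|\le L|z_s|+C_1e^{-\rho s}|k|^4.$$

Hence $y=|z|$ satisfies (8) whenever $K\ge C_1/(\sigma-\rho)$. Also $|z_t|\le C|k|^2$, by (13) and the bound on $D_t$.

The functions $\varphi_0$ and $\psi$ are characteristic functions of centred measures with covariances $B_0$ and $\lambda^2N$. Taylor's formula therefore gives $z_0(k)=o(|k|^2)$ as $k\to0$. Since also $|z_0|\le C|k|^2$, for every $\delta>0$ there is $K\ge C_1/(\sigma-\rho)$ with

$$|z_0|\le\delta N+K|k|^4. \tag{15}$$

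Lemma 2 now yields

$$|\varphi_t-\psi|\le|D_t|+\delta N+Ke^{-\rho t}|k|^4.$$

The left side is also at most $2$, and $\min\{2,x\}\le\sqrt{2x}$ for $x\ge0$. Using $N(k)\le d|k|^2$, we conclude that

$$\Delta(t)\le Ce^{-\rho t}+\delta d+\sqrt{2K}\,e^{-\rho t/2}, \tag{16}$$

with $C$ independent of $\delta$ and $K$. Letting $t\to\infty$ and then $\delta\to0$ gives $\Delta(t)\to0$. Weak convergence follows from Lévy's theorem. ∎

**Proof of (d).** We may assume $2<p\le3$. Then $|e^{ix}-1-ix+x^2/2|\le|x|^p$ for real $x$. Both $f_0$ and $F$ have moments of order $p$, so for every $r\in(0,1]$,

$$|z_0(k)|\le C|k|^p\le C\big(r^{p-2}|k|^2+r^{p-4}|k|^4\big).$$

Thus (15) and (16) hold with $\delta=C_2r^{p-2}$ and $K=C_2r^{p-4}$, for a constant $C_2\ge C_1/(\sigma-\rho)$ independent of $r$. For a given $t$, choose $r=e^{-\rho t/p}$ in (16). This gives

$$\Delta(t)\le Ce^{-\rho(p-2)t/p}.\qquad∎$$

**Remark (uniqueness).** Suppose that a centred finite-energy measure $G\ne\delta_0$ generates a self-similar solution with exponent $\beta'$. By (c), the dilations of $G$ by $e^{(\beta'-\beta)t}$ converge weakly to a nondegenerate dilation of $F$. This forces $\beta'=\beta$, and so $G$ is a dilation of $F$.
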